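\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nn}{\bm{n}}
\newcommand{\FF}{\bm{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Rd}{R_\delta(x,y)}
\newcommand{\bRd}{\bar R_\delta(x,y)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Maximum principle preserving nonlocal diffusion models\\ beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric nonlocal approximations of the Dirichlet problem for the Poisson equation that obey the maximum principle. Meng and Shi gave such a model with error $O(\delta^2)$ for $C^4$ solutions, where $2\delta$ is the horizon. We prove this rate for their model assuming only that the source and the surface Laplacian of the boundary datum are bounded. With the same interaction kernel, we then construct a model with error $O(\delta^3)$ in $L^\infty$, $O(\delta^{5/2})$ in $H^1$ and $O(\delta^2)$ in $W^{1,\infty}$, and prove that no penalty model with this kernel improves any of these rates. Finally, if the horizon may shrink in a boundary layer of width $O(\delta)$, there is no order barrier: we give explicit nonnegative kernels for which the model is symmetric and exact on every bounded open set.
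\end{abstract}

\section{Introduction}

Nonlocal models replace derivatives by integrals over a small neighbourhood. They are used in peridynamics, in diffusion problems and in computation on point clouds \cite{Du,LSS}. A standard example is the operator
\begin{equation}\label{eq:op}
\frac1{\delta^2}\int_\Omega \Rd\,(u(x)-u(y))\dd y,
\end{equation}
where $R_\delta\ge0$ is a radial kernel supported in $|x-y|\le2\delta$. Away from $\Gamma=\partial\Omega$ it equals $-\Delta u+O(\delta^2)$ for smooth $u$. This paper asks how accurately a model based on \eqref{eq:op} can reproduce the solution of
\begin{equation}\label{eq:poisson}
-\Delta u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma,
\end{equation}
if it must remain symmetric and satisfy the maximum principle.

The rates in the literature known to us are at most quadratic. Wang and Shi \cite{WS} obtained first order in $H^1$ by treating the normal derivative as an unknown. Zhang and Shi \cite{ZS} raised this to second order in $H^1$, also on manifolds, by adding curvature terms. Lee and Du \cite{LD} reached second order by a nonlocal extrapolation across the boundary. Another approach, heterogeneous localization \cite{TD,SD}, lets the horizon vanish at $\Gamma$. Recently Han, Scott and Tian \cite{HST} proved energy and $L^2$ rates up to $O(\delta^2)$ under Sobolev regularity, both for such models and for volume constraints.

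The closest work is that of Meng and Shi \cite{MS}. Starting from the point integral method \cite{LSS}, they added to \eqref{eq:op} a boundary penalty weighted by the distance to $\Gamma$; see \eqref{eq:second} below. Their model is symmetric and satisfies the maximum principle. Their main theorem is the bound $\norm{u-u_\delta}_{L^\infty}\le C\delta^2$ for $u\in C^4(\bar\Omega)$, a rate that they describe as optimal for nonlocal diffusion models.

We improve this theorem in three steps.
\begin{enumerate}
\item For the model of \cite{MS}, the hypothesis $u\in C^4(\bar\Omega)$ can be replaced by boundedness of $f$ and $\Delta_\Gamma g$. This does not even imply $u\in C^{1,1}$, and it is close to necessary (Theorem \ref{thm:second}).
\item A change in the boundary term and in the averaging of $f$ gives \emph{third} order in $L^\infty$ for $u\in W^{3,\infty}$ (Theorem \ref{thm:third}). The model uses no curvature, no derivative of the data and no extra unknown. Third order is the best that can be reached by adding a penalty to \eqref{eq:op} (Theorem \ref{thm:optimal}).
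\item If the kernel itself may be changed within distance $O(\delta)$ of $\Gamma$, the error can be made \emph{zero}, with no regularity assumption on $\Omega$ (Theorem \ref{thm:exact}).
\end{enumerate}

Several ingredients are borrowed. The penalized operator, its maximum principle and the surface integration by parts in Lemma \ref{lem:surface} come from \cite{MS}. Identity \eqref{eq:mean} is the classical mean value formula for the Poisson equation. Our boundary difference quotient resembles the symmetric ghost point scheme of \cite{GFCK}, and the gain of two orders from a boundary layer is familiar for finite differences \cite{BH}. Means over balls of variable radius have long been known to characterize harmonic functions in $C(\bar\Omega)$ \cite{Kel}, but they are not symmetric. Our symmetric exact kernel is assembled from such means, in the form of the boundary-localized convolutions of Scott and Du \cite{SD}.

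Section \ref{sec:models} introduces the models and states the theorems. Section \ref{sec:max} proves a quantitative maximum principle and deduces second and third order convergence. Optimality is proved in Section \ref{sec:optimal} and exactness in Section \ref{sec:exact}. Section \ref{sec:conclusion} records what remains open. The technical parts of Theorem \ref{thm:second} are in the appendices.

\section{Nonlocal Models}\label{sec:models}

Our conditions on the kernel are those of \cite{MS}.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item The domain $\Omega\subset\RR^n$, $n\ge2$, is bounded and connected, and $\Gamma$ is of class $C^3$.
\item The function $R$ satisfies: (a) $R\in C^1([0,1])$; (b) $R\ge0$, and $R(r)=0$ for $r>1$; (c) $R\ge\gamma_0>0$ on $[0,\frac12]$.
\end{itemize}
\end{assumption}

Put $\bar R(r)=\int_r^\infty R$ and $\bar{\bar R}(r)=\int_r^\infty\bar R$. For $\tilde R\in\{R,\bar R,\bar{\bar R}\}$ let $\tilde R_1(z)=\alpha_n\tilde R(|z|^2/4)$, with $\alpha_n$ chosen so that $\int_{\RR^n}\bar R_1=1$. For any function $G_1$ on $\RR^n$ we write $G_\delta(z)=\delta^{-n}G_1(z/\delta)$ and $G_\delta(x,y)=G_\delta(x-y)$. Then
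\begin{equation}\label{eq:grad}
(x-y)\Rd=2\delta^2\nabla_y\bRd,\qquad (x-y)\bRd=2\delta^2\nabla_y\bar{\bar R}_\delta(x,y).
\end{equation}
In particular $\int R_1|z|^2\dd z=2n$. We set $m=\int R_1$.

Let $B_r=B(0,r)$, let $\mathcal I$ be the Dirac mass at $0$, and let $\Phi$ be the Newtonian kernel, so $-\Delta\Phi=\mathcal I$. By Newton's theorem, a radial signed measure $\sigma$ supported in $\bar B_r$ satisfies $\Phi*\sigma=\sigma(\RR^n)\Phi$ outside $\bar B_r$. If its mass is zero, then
\begin{equation}\label{eq:newton}
\operatorname{supp}(\Phi*\sigma)\subset\bar B_r,\qquad \int\Phi*\sigma=-\frac1{2n}\int|z|^2\dd\sigma .
\end{equation}
We need one more kernel:
\[
K_1(z)=\Phi*(m\mathcal I-R_1)(z)=\alpha_n\int_{|z|}^\infty t^{1-n}\int_t^\infty R(r^2/4)\,r^{n-1}\dd r\dd t .
\]
It is nonnegative, radially nonincreasing, supported in $\bar B_2$ and belongs to $W^{1,1}(\RR^n)$. By \eqref{eq:newton}, $\int K_1=1$. For every distribution $v$,
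\begin{equation}\label{eq:mean}
A_\delta v:=\delta^{-2}(mv-R_\delta*v)=K_\delta*(-\Delta v).
\end{equation}

Let $d(x)$ be the distance to $\Gamma$, $\nn$ the outer unit normal, $\Delta_\Gamma$ the Laplace--Beltrami operator, and $\Omega_t=\{x\in\Omega:d(x)\le t\}$. The nearest point projection $\pi$ onto $\Gamma$ is $C^2$ in a neighbourhood of $\Gamma$. A solution of \eqref{eq:poisson} means a function $u\in C(\bar\Omega)$ that equals $g$ on $\Gamma$ and satisfies the equation in distributions. Except in Theorem \ref{thm:exact}, $\delta$ is small in terms of $\Omega$ and $R$, and $c,C>0$ depend only on $\Omega$ and $R$. Define
\[
w(x)=\int_\Omega\Rd\dd y,\qquad \bar w(x)=\int_\Omega\bRd\dd y,
\]
\[
k(x)=\int_\Omega K_\delta(x,y)\dd y,\qquad s(x)=\int_\Gamma\bRd\dd S_y .
\]

\begin{proposition}\label{prop:basic}
On $\bar\Omega$ we have $c\le w,\bar w,k\le C$ and $s+\delta|\nabla s|\le C/\delta$. Where $d\le\delta/2$, we have $s\ge c/\delta$. For $G\in\{R,\bar R,K\}$ and bounded $v$, the function $G_\delta*v$ is Lipschitz, with
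\[
|\nabla(G_\delta*v)(x)|\le C\delta^{-1}\norm v_{L^\infty(B(x,3\delta))}.
\]
\end{proposition}

\begin{proof}
The three kernels are at least $c\delta^{-n}$ on $B(x,\delta)$, and $|\Omega\cap B(x,\delta)|\ge c\delta^n$. The area of $\Gamma\cap B(x,3\delta)$ is at most $C\delta^{n-1}$, and that of $\Gamma\cap B(x,\delta)$ is at least $c\delta^{n-1}$ if $d(x)\le\delta/2$. Finally, $\bar R_1$ is Lipschitz and $\norm{G_1(\cdot+h)-G_1}_{L^1}\le C|h|$.
\end{proof}

\subsection{Second order nonlocal model}

With $\mu=\min\{2\delta,\max\{\delta^2,d\}\}$, the model of \cite{MS} is
\begin{equation}\label{eq:second}
\frac1{\delta^2}\int_\Omega\Rd(u_\delta(x)-u_\delta(y))\dd y+\frac2{\mu(x)}\int_\Gamma\bRd(u_\delta(x)-g(y))\dd S_y=\int_\Omega\bRd f(y)\dd y .
\end{equation}
For $f\in L^1(\Omega)$ and $g\in C(\Gamma)$ it has a unique solution in $C(\bar\Omega)$, by Lemma \ref{lem:max}.

\begin{theorem}\label{thm:second}
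Let $u$ solve \eqref{eq:poisson} and let $u_\delta$ solve \eqref{eq:second}.
\begin{enumerate}
\item[(i)] If $N=\norm f_{L^\infty(\Omega)}+\norm g_{L^\infty(\Gamma)}+\norm{\Delta_\Gamma g}_{L^\infty(\Gamma)}$ is finite, then
\[
\norm{u-u_\delta}_{L^\infty(\Omega)}\le CN\delta^2 .
\]
\item[(ii)] Conversely, let $u$ be Lipschitz and $f\in L^1(\Omega)$. If $\norm{u-u_\delta}_{L^\infty}=O(\delta^2)$ along a sequence $\delta\to0$, then $\Delta_\Gamma g\in L^\infty(\Gamma)$ and $f$ is the sum of a bounded function and a harmonic function. If the error is $o(\delta^2)$ along a sequence, then $f$ is harmonic.
\end{enumerate}
\end{theorem}

\subsection{Third order nonlocal model}

We modify \eqref{eq:second} by evaluating $g$ at the nearest boundary point, removing the cutoff from $\mu$, and averaging $f$ with $K_\delta$:
\begin{equation}\label{eq:third}
\frac1{\delta^2}\int_\Omega\Rd(u_\delta(x)-u_\delta(y))\dd y+\frac{2s(x)}{d(x)}\bigl(u_\delta(x)-g(\pi x)\bigr)=f_\delta(x),\qquad x\in\Omega,
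\end{equation}
where
\[
f_\delta(x)=\frac{\bar w(x)}{k(x)}\int_\Omega K_\delta(x,y)f(y)\dd y .
\]
The penalty is zero outside $\Omega_{2\delta}$. Equation \eqref{eq:third} is the Euler--Lagrange equation of the convex energy
\[
\frac1{4\delta^2}\int_\Omega\int_\Omega\Rd(v(x)-v(y))^2\dd x\dd y+\int_{\Omega_{2\delta}}\frac sd\,(v-g\circ\pi)^2\dd x-\int_\Omega f_\delta v\dd x .
\]

\begin{theorem}\label{thm:third}
For $f\in L^\infty(\Omega)$ and $g\in C(\Gamma)$, equation \eqref{eq:third} has a unique bounded solution $u_\delta$. It belongs to $C(\bar\Omega)$, equals $g$ on $\Gamma$, and is nonnegative if $f$ and $g$ are. If the solution of \eqref{eq:poisson} belongs to $W^{3,\infty}(\Omega)$, then
\begin{align*}
\norm{u-u_\delta}_{L^\infty(\Omega)}&\le C\delta^3\norm u_{W^{3,\infty}(\Omega)},\\
\norm{u-u_\delta}_{H^1(\Omega)}&\le C\delta^{5/2}\norm u_{W^{3,\infty}(\Omega)},\\
\norm{u-u_\delta}_{W^{1,\infty}(\Omega)}&\le C\delta^2\norm u_{W^{3,\infty}(\Omega)}.
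\end{align*}
\end{theorem}

To state optimality, we call a \emph{penalty model} any family of equations
\begin{equation}\label{eq:penalty}
\frac1{\delta^2}\int_\Omega\Rd(u_\delta(x)-u_\delta(y))\dd y+\kappa_\delta(x)u_\delta(x)=F_\delta[f,g](x)\quad\text{for a.e. }x\in\Omega
\end{equation}
with the following two properties. The function $\kappa_\delta:\Omega\to\RR$ is measurable and independent of the data. The right side is local in $g$: there are $r_\delta\to0$ such that $F_\delta[0,g](x)=0$ whenever $g=0$ on $\Gamma\cap B(x,r_\delta)$. No sign condition is imposed, and $F_\delta$ may use curvature and derivatives of the data. The class contains \eqref{eq:second}, \eqref{eq:third}, and volume constraints whose exterior values are computed locally and linearly from the data.

\begin{theorem}\label{thm:optimal}
Suppose that $\Omega\cap B_r=\{x_n>0\}\cap B_r$ for some $r>0$. Consider the harmonic polynomials
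\[
p_1=x_n,\qquad p_2=x_1x_n,\qquad p_3=x_n^3-3x_1^2x_n .
\]
Fix any penalty model, and let $p_{i,\delta}\in L^2(\Omega)$ solve it with $f=0$ and $g=p_i|_\Gamma$. Then
\[
\liminf_{\delta\to0}\ \delta^{-\nu}\max_i\norm{p_i-p_{i,\delta}}_{X(\Omega)}>0
\]
for each of $(X,\nu)=(L^\infty,3)$, $(H^1,\frac52)$ and $(W^{1,\infty},2)$.
\end{theorem}

\subsection{Exact nonlocal model}

To pass the barrier of Theorem \ref{thm:optimal} we change the kernel near $\Gamma$. We seek $u_\delta\in C(\bar\Omega)$ with
\begin{equation}\label{eq:exact}
\int_\Omega J(x,y)(u_\delta(x)-u_\delta(y))\dd y=\int_\Omega\mathcal K(x,y)f(y)\dd y\quad(x\in\Omega),\qquad u_\delta=g\quad\text{on }\Gamma .
\end{equation}
The kernels are given by formulas \eqref{eq:J} and \eqref{eq:K}. They depend on $\Omega$ only through a smooth local length $\eta\le\delta$, which is comparable to $\min\{\delta,d\}$. We write $\bar\eta=\frac12(\eta(x)+\eta(y))$.

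\begin{theorem}\label{thm:exact}
Let $R$ be nonincreasing and satisfy (a)--(c). There is $C_0=C_0(n,R)$ such that the following hold for every bounded open set $\Omega\subset\RR^n$ and every $\delta>0$.
\begin{enumerate}
\item[(i)] $J$ is symmetric, and $\frac12\bar\eta^{-2}R_{\bar\eta}(x,y)\le J(x,y)\le2\bar\eta^{-2}R_{\bar\eta}(x,y)$. The kernel $\mathcal K$ is nonnegative and vanishes for $|x-y|>2\bar\eta$.
\item[(ii)] If $d(x)\ge C_0\delta$, then $J(x,y)=\delta^{-2}\Rd$ and $\mathcal K(x,y)=K_\delta(x,y)$.
\item[(iii)] If $v\in C(\bar\Omega)$, $v\ge0$ on $\Gamma$, and $\int_\Omega J(x,y)(v(x)-v(y))\dd y\ge0$ in $\Omega$, then $v\ge0$.
\item[(iv)] If $f\in L^\infty_{\rm loc}(\Omega)$ and $u$ solves \eqref{eq:poisson}, then \eqref{eq:exact} has the unique solution $u_\delta=u$.
\end{enumerate}
\end{theorem}

\section{Maximum principle}\label{sec:max}

For $0\le\varepsilon\le\delta^2$ let $\mu=\min\{2\delta,\max\{\varepsilon,d\}\}$ and
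\[
L_\delta v(x)=\frac1{\delta^2}\int_\Omega\Rd(v(x)-v(y))\dd y+\frac{2s(x)}{\mu(x)}v(x).
\]
This is the operator of \eqref{eq:second} when $\varepsilon=\delta^2$, and of \eqref{eq:third} when $\varepsilon=0$. On $\bar\Omega$ define
\[
\chi=\frac{\mu}{\mu w+2\delta^2s},\qquad Pv(x)=\chi(x)\int_\Omega\Rd v(y)\dd y .
\]
By Proposition \ref{prop:basic}, the denominator of $\chi$ is comparable to $\delta$ and has bounded gradient. Hence
\begin{equation}\label{eq:chi}
c\mu/\delta\le\chi\le C\mu/\delta,\qquad|\nabla\chi|\le C/\delta,\qquad\delta^2\chi L_\delta=I-P .
\end{equation}

\begin{lemma}\label{lem:max}
On bounded measurable functions, and on $C(\bar\Omega)$, the operator $I-P$ has the positive inverse $\sum_{j\ge0}P^j$. In particular, a bounded $v$ with $L_\delta v\ge0$ is nonnegative. If $v$ is bounded and
\[
L_\delta v=0\quad\text{in }\Omega\setminus\Omega_{2\delta},\qquad\delta\mu|L_\delta v|\le M\quad\text{in }\Omega_{2\delta},
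\]
then $|v|\le CM$ in $\Omega$.
\end{lemma}

\begin{proof}
The operator $P$ is positive and $P1\le1$. Put $q_j=1-P^j1\ge0$, so that $q_{j+1}=q_1+Pq_j$. We claim that $q_j\ge c^j$ where $d\le j\delta/2$, for some $c\in(0,1)$. Where $d\le\delta/2$ we have $q_j\ge q_1=2\delta^2s/(\mu w+2\delta^2s)\ge c$.

Assume the claim for $j$, and let $\delta/2<d(x)\le(j+1)\delta/2$. On a shortest segment from $x$ to $\Gamma$, take the point at distance $\max\{d(x)-3\delta/4,\delta/4\}$ from $\Gamma$. The ball of radius $\delta/4$ about it lies in $\Omega_{j\delta/2}\cap B(x,\delta)$. Since $\chi(x)$ is bounded below, condition (c) gives $Pq_j(x)\ge c^{j+1}$. This proves the claim.

As $\Omega$ is bounded, $\norm{P^j}=\sup P^j1<1$ for large $j$, so the Neumann series converges. Under the last hypothesis, \eqref{eq:chi} and the claim give $|(I-P)v|\le CMq_4$. Therefore
\[
|v|\le CM\sum_{j\ge0}P^j(1-P^41)=CM(1+P1+P^21+P^31)\le4CM.\qedhere
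\]
\end{proof}

Thus a truncation error confined to $\Omega_{2\delta}$ is damped by the factor $\delta^2$.

\subsection{Proof of the second order convergence (Theorem \ref{thm:second})}

Take $\varepsilon=\delta^2$. When $f$ is only bounded, the interior truncation error is not small, and we remove it with a corrector.

\begin{lemma}\label{lem:corrector}
There is $W_1\in L^1(\RR^n)$ with $mW_1-R_1*W_1=K_1-\bar R_1$.
\end{lemma}

\begin{lemma}\label{lem:boundary}
If $N<\infty$, then for every $x\in\Omega_{2\delta}$ the quantity
\[
\Lambda u=\frac{\mu(x)}\delta\int_\Omega\Rd(u(x)-u(y))\dd y+2\delta\int_\Gamma\bRd(u(x)-u(y))\dd S_y
\]
satisfies $|\Lambda u|\le CN\delta^2$.
\end{lemma}

These are proved in Appendices \ref{app:corrector} and \ref{app:boundary}. Extend $f$ by zero, and put $e=u-u_\delta$ and $v=\delta^2W_\delta*f$. Then $|v|\le CN\delta^2$. In $\Omega\setminus\Omega_{2\delta}$, identity \eqref{eq:mean} and Lemma \ref{lem:corrector} give
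\[
L_\delta e=(K_\delta-\bar R_\delta)*f=A_\delta v=L_\delta v .
\]
In $\Omega_{2\delta}$ we have
\[
\delta\mu|L_\delta e|=|\Lambda u-\delta\mu\,\bar R_\delta*f|\le CN\delta^2,\qquad\delta\mu|L_\delta v|\le C\sup|v|\le CN\delta^2 .
\]
Lemma \ref{lem:max} applied to $e-v$ proves (i). Part (ii) is proved in Appendix \ref{app:converse}.

\subsection{Proof of the third order convergence (Theorem \ref{thm:third})}

Take $\varepsilon=0$. Equation \eqref{eq:third} is equivalent to $(I-P)u_\delta=\delta^2\chi f_\delta+q_1\,g\circ\pi$, whose right side belongs to $C(\bar\Omega)$. On $\Gamma$ we have $\chi=0$ and $q_1=1$. So Lemma \ref{lem:max} gives existence, uniqueness, continuity, the boundary values and positivity.

For the error estimates we need two lemmas. Given a function $\psi$ on $\Gamma$, set
\[
\mathcal E[\psi](x)=\int_\Gamma\bRd\bigl(\psi(y)-\psi(\pi x)\bigr)\dd S_y .
\]

\begin{lemma}\label{lem:surface}
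In $\Omega_{3\delta}$ we have $|\mathcal E[\psi]|+\delta|\nabla\mathcal E[\psi]|\le C\delta\norm\psi_{C^2(\Gamma)}$.
\end{lemma}

\begin{proof}
Let $\norm\psi_{C^2}=1$. The function $\psi\circ\pi$ is $C^2$ near $\Gamma$, and its gradient on $\Gamma$ is the tangential gradient $\nabla_\Gamma\psi$. For $y\in\Gamma$ and $|x-y|\le3\delta$, Taylor's formula gives
\[
\psi(\pi x)=\psi(y)+(x-y)\cdot\nabla_\Gamma\psi(y)+r(x,y),\qquad|r|+\delta|\nabla_xr|\le C\delta^2 .
\]
By \eqref{eq:grad} and integration by parts on $\Gamma$,
\[
\mathcal E[\psi](x)=2\delta^2\int_\Gamma\bar{\bar R}_\delta(x,y)\Delta_\Gamma\psi(y)\dd S_y-\int_\Gamma\bRd\,r(x,y)\dd S_y .
\]
Both kernels are $O(\delta^{-n})$ with Lipschitz constant $O(\delta^{-n-1})$, and they are integrated over an area $O(\delta^{n-1})$. The two bounds follow.
\end{proof}

The truncation error of \eqref{eq:third} is $L_\delta(u-u_\delta)=\tau[u]$, where
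\[
\tau[u](x)=\frac1{\delta^2}\int_\Omega\Rd(u(x)-u(y))\dd y+\frac{2s}{d}\bigl(u(x)-u(\pi x)\bigr)+\frac{\bar w}k\int_\Omega K_\delta(x,y)\Delta u(y)\dd y .
\]
From now on we normalize $\norm u_{W^{3,\infty}(\Omega)}=1$.

\begin{lemma}\label{lem:trunc}
The function $\tau[u]$ is locally Lipschitz, vanishes in $\Omega\setminus\Omega_{2\delta}$, and satisfies $|\tau[u]|+\delta|\nabla\tau[u]|\le C\delta$.
\end{lemma}

\begin{proof}
Outside $\Omega_{2\delta}$ we have $s=0$ and $\bar w=k=1$, so $\tau[u]=0$ by \eqref{eq:mean}.

Extend $u$ to $\RR^n$ with $W^{3,\infty}$ norm at most $C$. Fix $x_0\in\Omega_{2\delta}$ and write $u=Q+v$, where $Q$ is the second order Taylor polynomial at $x_0$. We estimate $\tau[Q]$ and $\tau[v]$ on $\Omega\cap B(x_0,\delta)$.

Since $Q$ is quadratic, $Q(x)-Q(y)=\frac12(x-y)\cdot(\nabla Q(x)+\nabla Q(y))$. Using \eqref{eq:grad}, the divergence theorem and $x-\pi x=-d(x)\nn(\pi x)$, we get
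\begin{align*}
\frac1{\delta^2}\int_\Omega\Rd(Q(x)-Q(y))\dd y&=\int_\Gamma\bRd\,\nn(y)\cdot(\nabla Q(x)+\nabla Q(y))\dd S_y-\bar w\Delta Q,\\
\frac{2s}d\bigl(Q(x)-Q(\pi x)\bigr)&=-s\,\nn(\pi x)\cdot(\nabla Q(x)+\nabla Q(\pi x)).
\end{align*}
The third term of $\tau[Q]$ equals $\bar w\Delta Q$. Adding the three terms gives the exact identity
\[
\tau[Q]=\nabla Q\cdot\mathcal E[\nn]+\mathcal E[\nn\cdot\nabla Q].
\]
As $\nn\in C^2(\Gamma)$, Lemma \ref{lem:surface} gives the required bound for $\tau[Q]$.

On $B(x_0,5\delta)$ we have $|\nabla^jv|\le C\delta^{3-j}$ for $j\le2$. Write
\[
\tau[v]=\frac{wv-R_\delta*(1_\Omega v)}{\delta^2}-2s\,\nn(\pi x)\cdot\int_0^1\nabla v\bigl(\pi x+t(x-\pi x)\bigr)\dd t+\frac{\bar w}kK_\delta*(1_\Omega\Delta v).
\]
By Proposition \ref{prop:basic}, each term is $O(\delta)$ and has gradient $O(1)$.
\end{proof}

Let $e=u-u_\delta$. Since $\delta\mu|\tau[u]|\le C\delta^3$, Lemma \ref{lem:max} gives $|e|\le C\delta^3$. By \eqref{eq:chi},
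\[
e=\chi\bigl(R_\delta*(1_\Omega e)+\delta^2\tau[u]\bigr).
\]
The bracket is $O(\delta^3)$ and has gradient $O(\delta^2)$. Hence $|\nabla e|\le C\delta^2$, and in particular $\norm{\nabla e}_{L^2(\Omega_{2\delta})}^2\le C\delta^5$.

It remains to bound $\nabla e$ in $L^2(\Omega\setminus\Omega_{2\delta})$. Extend $e$ by zero. In $\Omega\setminus\Omega_{2\delta}$ we have $A_\delta e=0$, that is, $e=m^{-1}R_\delta*e$. Since $R_1$ is nonnegative, radial and of bounded variation,
\[
|\xi|^2|\hat R_1(\xi)|^2\le C\min\{|\xi|^2,1\}\le C\bigl(m-\hat R_1(\xi)\bigr).
\]
Plancherel's theorem now yields
\[
\norm{\nabla(R_\delta*e)}_{L^2(\RR^n)}^2\le C\int_{\RR^n}eA_\delta e=C\int_{\Omega_{2\delta}}eA_\delta e\le C\delta\cdot\delta^{-2}\sup|e|^2\le C\delta^5 .
\]
This proves Theorem \ref{thm:third}.

\begin{remark}
A bounded penalty weight also gives third order in $L^\infty$. Replacing the denominator $d$ in \eqref{eq:third} by $\max\{\varepsilon,d\}$ changes $\tau[u]$ by at most $Cs\varepsilon/\mu$. Lemma \ref{lem:max} then gives $|e|\le C(\delta^3+\varepsilon)$, so one may take $\varepsilon=\delta^3$.
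\end{remark}

\section{Proof of optimality (Theorem \ref{thm:optimal})}\label{sec:optimal}

The polynomial $p_1$ determines the penalty weight to leading order, and this weight is incompatible with $p_3$.

\subsection{The half-space}

For $\xi_n>0$ define
\[
A^+v(\xi)=\int_{h_n>-\xi_n}R_1(h)\bigl(v(\xi)-v(\xi+h)\bigr)\dd h,\qquad s_j(t)=\int_{\RR^{n-1}}\bar R_1(h',t)\,h_1^j\dd h',
\]
and put $\kappa(\xi)=2s_0(\xi_n)/\xi_n$. The functions $s_0$ and $s_2$ are continuous and positive on $[0,1]$. We claim that
\begin{equation}\label{eq:half}
(A^++\kappa)p_1=0,\qquad(A^++\kappa)p_3=2s_2(\xi_n).
\end{equation}
If $Y$ is a homogeneous harmonic polynomial of degree $j\ge1$, then $jY=h\cdot\nabla Y$. Since $R_1h=-2\nabla\bar R_1$, the divergence theorem gives
\[
\int_{h_n>-t}R_1Y\dd h=\frac2j\int_{h_n=-t}\bar R_1\,\frac{\partial Y}{\partial h_n}\dd h' .
\]
Taking $Y=h_n$ proves the first identity. At $\xi=te_n$ we have
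\[
p_3(\xi+h)-p_3(\xi)=3t^2h_n+3t(h_n^2-h_1^2)+p_3(h).
\]
The integrals of these three terms against $R_1$ over $\{h_n>-t\}$ are $6t^2s_0$, $-6t^2s_0$ and $2t^2s_0-2s_2$. As $\kappa p_3=2t^2s_0$, the second identity holds on the axis. A horizontal translation changes $p_3$ by a combination of $p_1$ and $p_2$, and $(A^++\kappa)p_2$ vanishes on the axis by oddness in $\xi_1$. So \eqref{eq:half} holds everywhere.

\subsection{Rescaling}

Put $E_i=p_i-p_{i,\delta}$. Suppose that, for one of the three pairs $(X,\nu)$, we have $\max_i\norm{E_i}_X=o(\delta^\nu)$ along a sequence $\delta\to0$. Let $D=B_3\cap\{\xi_n>0\}$. Then there are points $z=z_\delta\in\Gamma\cap B_{r/2}$ such that, for $i=1,2,3$,
\begin{equation}\label{eq:cell}
\norm{E_i(z+\delta\,\cdot)}_{L^2(D)}=o(\delta),\qquad\inf_{b\in\RR}\norm{E_i(z+\delta\,\cdot)-b}_{L^2(D)}=o(\delta^3).
\end{equation}
For $L^\infty$ and $W^{1,\infty}$, take $z=0$. For $H^1$, there are $c\delta^{1-n}$ disjoint cells $z+\delta D$, so on one of them $\sum_i\norm{E_i}_{H^1(z+\delta D)}^2=o(\delta^{n+4})$. Rescaling and Poincar\'e's inequality give \eqref{eq:cell}.

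Note that $p_3(x-z)=(p_3+6z_1p_2-3z_1^2p_1)(x)$. Define
\[
v_1(\xi)=\delta^{-1}p_{1,\delta}(z+\delta\xi),\qquad v_3(\xi)=\delta^{-3}\bigl(p_{3,\delta}+6z_1p_{2,\delta}-3z_1^2p_{1,\delta}\bigr)(z+\delta\xi).
\]
By \eqref{eq:cell}, there are constants $b_\delta$ such that $v_1\to p_1$ and $v_3+b_\delta\to p_3$ in $L^2(D)$. The $p_i$ vanish on $\Gamma\cap B_r$. By locality and \eqref{eq:penalty}, for small $\delta$ both $v_1$ and $v_3$ satisfy
\[
A^+v+\tilde\kappa_\delta v=0\quad\text{a.e. in }D\cap B_1,\qquad\tilde\kappa_\delta(\xi)=\delta^2\kappa_\delta(z+\delta\xi).
\]
The operator $A^+$ is bounded from $L^2(D)$ to $L^2(D\cap B_1)$. Along a subsequence, $v_1$, $v_3+b_\delta$ and their images under $A^+$ therefore converge almost everywhere. The equation for $v_1$ and \eqref{eq:half} give $\tilde\kappa_\delta\to\kappa$ a.e. The equation for $v_3$ then gives
\[
\tilde\kappa_\delta b_\delta=(A^++\tilde\kappa_\delta)(v_3+b_\delta)\longrightarrow2s_2(\xi_n)\quad\text{a.e.}
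\]
Thus $b_\delta\to\xi_ns_2(\xi_n)/s_0(\xi_n)$ for a.e. $\xi\in D\cap B_1$. This function is positive and tends to zero as $\xi_n\to0$, so it is not constant. The contradiction proves Theorem \ref{thm:optimal}.

\section{Proof of exactness (Theorem \ref{thm:exact})}\label{sec:exact}

In this section $\Omega$ is any bounded open set, and constants depend only on $n$ and $R$. We split $A_1$ into three symmetric operators, each of which still annihilates harmonic functions when its length scale varies with position.

\subsection{Construction of the kernels}

Fix a radial $\rho\in C_c^\infty(B_{1/2})$ with $\int\rho=1$, and put
\[
H_1=2m\rho-m\,\rho*\rho+\Delta(\rho*\rho)\in C_c^\infty(B_1).
\]
The second moment of $\rho*\rho$ is twice that of $\rho$. Hence $\int H_1=m$ and $\int H_1|z|^2=2n$, exactly as for $R_1$. Applying \eqref{eq:newton} twice, we see that
\[
T_1=\Phi*\bigl(\Phi*(R_1-H_1)\bigr)
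\]
is radial and supported in $\bar B_2$. It satisfies $\Delta^2T_1=R_1-H_1$, and by Newton's theorem $\Delta T_1=K_1$ for $|z|\ge1$. The splitting is
\[
m\mathcal I-R_1=m(\mathcal I-\rho)*(\mathcal I-\rho)-\Delta(\rho*\rho)-\Delta^2T_1 .
\]

\begin{lemma}\label{lem:edge}
We have $T_1\in W^{4,\infty}(\RR^n)\cap C^4(\bar B_2)$. For $|z|\ge1$,
\[
\sum_{j\le2}|\nabla^jT_1(z)|\le CK_1(z),\qquad\sum_{j\le4}|\nabla^jT_1(z)|\le CR_1(z).
\]
On $|z|=2$, fourth derivatives are taken from the inside.
\end{lemma}

\begin{proof}
Since $\Delta^2T_1\in C^1(B_2)$, interior regularity gives $T_1\in C^4(B_2)$. Regard radial functions as functions of $t=|z|\ge1$. Both pairs $(V,h)=(T_1,K_1)$ and $(V,h)=(K_1,R_1)$ satisfy
\[
V(t)=\int_t^\infty b^{1-n}\int_b^\infty h(r)r^{n-1}\dd r\dd b .
\]
In both cases $h$ is nonnegative, nonincreasing and zero beyond $2$. So $|V|+|V'|+|V''|\le Ch$. This gives the first bound. The second bound and the regularity across $|z|=2$ follow by differentiating $T_1''=K_1-(n-1)T_1'/t$ twice.
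\end{proof}

Let $\tilde d\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI, Theorem 2]{Stein}. It satisfies $cd\le\tilde d\le d$ and $|\nabla^j\tilde d|\le C_jd^{1-j}$, with constants independent of $\Omega$. Fix $\theta\in C^\infty([0,\infty))$ with $\frac12\min\{t,1\}\le\theta(t)\le\min\{t,1\}$ and $\theta(t)=1$ for $t\ge2$. For a small constant $\lambda=\lambda(n,R)>0$, chosen below, set
\[
\eta=\delta\,\theta(\lambda\tilde d/\delta).
\]
Then $\eta=\delta$ where $d\ge C\delta/\lambda$, and the chain rule gives
\begin{equation}\label{eq:eta}
0<\eta\le\min\{\delta,\lambda d\},\qquad|\nabla^j\eta|\le C\lambda d^{1-j}\le C\lambda\eta^{1-j}\quad(1\le j\le4).
\end{equation}
Extended by zero, $\eta$ is $C\lambda$-Lipschitz on $\RR^n$. For $x,y\in\Omega$ let
\[
a(x)=\frac m{\eta(x)^2},\qquad S(x,y)=\frac1{\eta(x)^n}\,\rho\Bigl(\frac{x-y}{\eta(x)}\Bigr),\qquad T(x,y)=\bar\eta^{2-n}\,T_1\Bigl(\frac{x-y}{\bar\eta}\Bigr).
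\]
We define
\begin{align}
J_0(x,y)&=a(x)S(x,y)+a(y)S(y,x)\notag\\
&\qquad-\int_\Omega\bigl[a(z)S(z,x)S(z,y)+\nabla_zS(z,x)\cdot\nabla_zS(z,y)\bigr]\dd z,\notag\\
J(x,y)&=J_0(x,y)+\Delta_x\Delta_yT(x,y),\label{eq:J}\\
\mathcal K(x,y)&=a(x)\Phi(x-y)-\int_\Omega J(x,z)\Phi(z-y)\dd z .\label{eq:K}
\end{align}
The kernel $J$ is symmetric by inspection. We use \eqref{eq:K} for all $y\in\RR^n$, and extend $J(x,\cdot)$ and $T(x,\cdot)$ by zero.

\subsection{Mean value property and positivity}

Fix $x\in\Omega$ and write $\ell=\eta(x)$. For small $\lambda$, \eqref{eq:eta} has the following consequences. The ball $B(x,4\ell)$ lies in $\Omega$, and $\eta\le1.1\ell$ on it. The function $T(x,\cdot)$ is supported in $B(x,3\ell)$. Also $S(z,x)=0$ for $|z-x|>0.55\ell$, so $J_0(x,y)=0$ for $|y-x|>1.1\ell$.

Let $h$ be harmonic in $B(x,1.2\ell)$. Since $\rho$ is radial, $\int S(z,y)h(y)\dd y=h(z)$ for $z\in B(x,0.6\ell)$. When $J_0(x,\cdot)$ is integrated against $h$, its second and third terms therefore cancel. Its fourth term gives $-\int\nabla_zS(z,x)\cdot\nabla h(z)\dd z=0$. Thus
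\begin{equation}\label{eq:J0}
\int J_0(x,y)h(y)\dd y=a(x)h(x).
\end{equation}
The function $\Delta_xT(x,\cdot)$ belongs to $W^{2,\infty}$ and has compact support. Taking $h=1$ and $h=\Phi(\cdot-y)$ in \eqref{eq:J0}, we obtain
\begin{equation}\label{eq:tail}
\int J(x,y)\dd y=a(x),\qquad\mathcal K(x,y)=\Delta_xT(x,y)\quad\text{for }|y-x|\ge1.2\ell .
\end{equation}

We now prove (i). Under a dilation, $J$ and $\mathcal K$ scale like length to the powers $-n-2$ and $-n$. For $n=2$, the additive constant produced by $\Phi$ cancels by \eqref{eq:tail}. So we may assume $x=0$ and $\ell=1$. Then $\norm{\eta-1}_{C^4(B_4)}\le C\lambda$. When $\eta\equiv1$ we have $J_0(0,y)=H_1(y)$. Hence, with $\zeta=(x-y)/\bar\eta$, the chain rule gives for $|y|\le3$
\begin{align*}
J_0(0,y)&=H_1(\zeta)+O(\lambda),\\
\Delta_x\Delta_yT(0,y)&=R_1(\zeta)-H_1(\zeta)+O(\lambda)\sum_{j\le4}|\nabla^jT_1(\zeta)|,\\
\Delta_xT(0,y)&=\Delta T_1(\zeta)+O(\lambda)\sum_{j\le2}|\nabla^jT_1(\zeta)| .
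\end{align*}

If $|y|\ge1.2$, then $|\zeta|\ge1$ and $J_0(0,y)=H_1(\zeta)=0$. Lemma \ref{lem:edge} and \eqref{eq:tail} give
\[
J(0,y)=(1+O(\lambda))R_1(\zeta),\qquad\mathcal K(0,y)=(1+O(\lambda))K_1(\zeta).
\]

If $|y|<1.2$, then $|\zeta|<\sqrt2$, so $R_1(\zeta)\ge\alpha_n\gamma_0$. Again $J(0,y)=(1+O(\lambda))R_1(\zeta)$. Moreover,
\[
\mathcal K(0,y)-K_1(y)=\int_{B_3}\bigl(R_1(z)-J(0,z)\bigr)\Phi(z-y)\dd z=O(\lambda).
\]
Indeed, $R_1-J(0,\cdot)$ is $O(\lambda)$ outside the shell $\bigl||z|-2\bigr|\le C\lambda$, and the integrand is bounded on that shell. Since $K_1\ge c$ on $B_{1.2}$, we get $\mathcal K(0,y)>0$.

Fixing $\lambda$ small enough proves (i). If $d(x)\ge C_0\delta$ with $C_0$ large, then $\eta\equiv\delta$ on $B(x,4\delta)$. All the error terms above then vanish, which proves (ii).

\subsection{Maximum principle and exactness}

Let $v$ be as in (iii), and suppose that its minimum is negative. The set $Z$ where the minimum is attained is a nonempty compact subset of $\Omega$. For $x\in Z$, the function $J(x,y)(v(x)-v(y))$ is nonpositive and has nonnegative integral. Since $J(x,\cdot)>0$ near $x$, the function $v$ is constant near $x$. So $Z$ is also open in $\RR^n$, which is impossible. This proves (iii).

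For fixed $x$, the function $\mathcal K(x,\cdot)$ is integrable and compactly supported in $\Omega$. By \eqref{eq:K},
\[
-\Delta_y\mathcal K(x,\cdot)=a(x)\,\mathcal I(\cdot-x)-J(x,\cdot).
\]
Test this identity with mollifications of $u$. We may pass to the limit because $u$ is continuous and $f$ is locally bounded. Together with \eqref{eq:tail}, this gives
\[
\int_\Omega\mathcal K(x,y)f(y)\dd y=a(x)u(x)-\int_\Omega J(x,y)u(y)\dd y=\int_\Omega J(x,y)(u(x)-u(y))\dd y .
\]
So $u$ solves \eqref{eq:exact}, and uniqueness follows from (iii). This proves Theorem \ref{thm:exact}.

\section{Discussion and Conclusion}\label{sec:conclusion}

Symmetry and the maximum principle do not limit nonlocal Dirichlet models to second order. The model of \cite{MS} has order exactly two. The best order among penalty models with the same interaction kernel is three, and \eqref{eq:third} attains it. With a horizon that shrinks at the boundary, the modeling error can be removed entirely.

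Two questions are not settled here. Theorem \ref{thm:second}(ii) controls $f$ only up to a harmonic function, so it does not fully characterize the data for which \eqref{eq:second} has second order. Also, the exact kernel $J$ is unbounded near $\Gamma$, as is usual under heterogeneous localization. We have not determined the best order for symmetric nonnegative kernels that may differ from $\delta^{-2}R_\delta$ near $\Gamma$ but remain $O(\delta^{-n-2})$.

\appendix

\section{Proof of Lemma \ref{lem:corrector}}\label{app:corrector}

We use Wiener's lemma \cite[Chapter 11]{Rudin}: if $G\in L^1(\RR^n)$, $m\ne0$, and $m+\hat G$ has no zero, then $(m+\hat G)^{-1}-m^{-1}$ is the Fourier transform of an $L^1$ function.

Let $h=K_1-\bar R_1$. By \eqref{eq:newton}, $M=\Phi*h$ is integrable with compact support. We have $\hat h=|\xi|^2\hat M$ and $m-\hat R_1=|\xi|^2\hat K_1$. The latter is positive for $\xi\ne0$, and $\hat K_1(0)=1$. Therefore
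\[
\omega=\hat h/(m-\hat R_1)=\hat M/\hat K_1
\]
is smooth on $\RR^n$. Choose nonnegative $\zeta,\zeta_0\in C_c^\infty(\RR^n)$ with $\zeta_0(0)>0$ and $\zeta=1$ on the support of $\zeta_0$. Then
\[
\omega=\zeta\omega+\frac{(1-\zeta)\hat h}{m-\hat R_1+\zeta_0}.
\]
The first term belongs to $C_c^\infty$. By Wiener's lemma, the second is the Fourier transform of an $L^1$ function. So $\omega=\hat W_1$ with $W_1\in L^1$, and $W_1$ is real because $\omega$ is real and even. \qed

\section{Proof of Lemma \ref{lem:boundary}}\label{app:boundary}

Bounded data may produce logarithmically unbounded second derivatives. The next lemma shows that the logarithm does not appear at the centre of symmetry of an odd function.

\begin{lemma}\label{lem:odd}
Let $V$ be Lipschitz on $B_r$, with $V(-y)=-V(y)$ and $|V|\le1$. Suppose that $\Delta V=\dv\FF$, where $|\FF(y)|\le|y|$. Then there is $b\in\RR^n$ such that $|V(y)-b\cdot y|\le C(n,r)|y|^2$ on $B_{r/2}$.
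\end{lemma}

\begin{proof}
Since $V$ is odd, we may replace $\FF$ by its even part. The function
\[
Z(y)=\int_{B_r}\nabla\Phi(z-y)\cdot\FF(z)\dd z=\frac12\int_{B_r}\bigl(\nabla\Phi(z-y)-\nabla\Phi(z+y)\bigr)\cdot\FF(z)\dd z
\]
is bounded and odd, and $\Delta Z=\dv\FF$ in $B_r$. So $V-Z$ is bounded, odd and harmonic. On $B_{r/2}$ it equals a linear function plus $O(|y|^3)$.

The integral $\int_{B_r}(\nabla^2\Phi(z)y)\cdot\FF(z)\dd z$ converges absolutely and is linear in $y$. Adding it to $Z$ produces the kernel
\[
\tfrac12\bigl(\nabla\Phi(z-y)-\nabla\Phi(z+y)\bigr)+\nabla^2\Phi(z)y .
\]
For $|z|>2|y|$ this kernel is $O(|y|^3|z|^{-n-2})$, because the quadratic Taylor terms cancel. For $|z|\le2|y|$ it is at most $C(|z-y|^{1-n}+|z+y|^{1-n}+|y||z|^{-n})$. After multiplication by $|\FF(z)|\le|z|$, each region contributes at most $C|y|^2$.
\end{proof}

We turn to Lemma \ref{lem:boundary}, and normalize $N=1$. Fix $p\in(n,\infty)$. The interior $W^{2,p}$ estimate in charts of $\Gamma$ gives $\norm g_{W^{2,p}(\Gamma)}\le C$. A cutoff of $g\circ\pi$ extends $g$ to $W^{2,p}(\Omega)$, and the global $W^{2,p}$ estimate for the Dirichlet problem gives $\norm u_{W^{2,p}(\Omega)}\le C$; see \cite[Chapter 9]{GT}. Hence $\norm u_{C^1(\bar\Omega)}\le C$.

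\medskip\noindent\emph{Flattening.}
Choose coordinates with $\pi x=0$ and $x=d\,e_n$, where $d=d(x)$. In a ball of fixed radius, $\Omega=\{y_n>\varphi(y')\}$, with $|\varphi|\le C|y'|^2$ and $|\nabla\varphi|\le C|y'|$. Put $\Theta(y)=(y',y_n+\varphi(y'))$, which has Jacobian one and fixes $x$. Define $U=u\circ\Theta-u(0)$ on a half ball $B_r^+$ of fixed radius, and let
\[
\Lambda^0U=\frac d\delta\int_{y_n>0}\Rd(U(x)-U(y))\dd y+2\delta\int_{y_n=0}\bRd(U(x)-U(y))\dd y' .
\]
Only points with $|y|\le5\delta$ matter. There $|U(x)-U(y)|\le C\delta$ and $|\Theta(y)-y|\le C\delta^2$. The function $R_1$ is Lipschitz on each side of $|z|=2$, and $\bar R_1$ is Lipschitz, so
\[
\int_{B_{5\delta}}|R_\delta(x,\Theta y)-\Rd|\dd y\le C\delta,\qquad|\bar R_\delta(x,\Theta y)-\bRd|\le C\delta^{1-n}.
\]
Also $\mathrm dS=(1+O(\delta^2))\dd y'$ and $|\mu(x)-d|\le\delta^2$. It follows that $|\Lambda u-\Lambda^0U|\le C\delta^2$.

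\medskip\noindent\emph{Equations for $U$ and its trace.}
We have $-\dv(\mathsf A\nabla U)=f\circ\Theta$, where $\mathsf A=(D\Theta)^{-1}(D\Theta)^{-T}=I+O(|y|)$. Thus
\[
\Delta U=\dv\FF,\qquad\FF=(I-\mathsf A)\nabla U-e_n\int_0^{y_n}f(\Theta(y',t))\dd t,\qquad|\FF|\le C|y| .
\]
The trace $G=U(\cdot,0)$ satisfies $\dv(\sqrt{\det\gamma}\,\gamma^{-1}\nabla G)=\sqrt{\det\gamma}\,\Delta_\Gamma g$, with $\gamma=I+\nabla\varphi\otimes\nabla\varphi$. Integrating the right side in $y_1$, we find in the same way that $\Delta G=\dv\FF'$ in the $(n-1)$-dimensional ball, with $|\FF'|\le C|y'|$.

\medskip\noindent\emph{Averaging.}
Let $\bar U$ and $\bar G$ be the averages of $U$ and $G$ over the orthogonal group acting on $y'$. They satisfy equations of the same form with the same bounds, and $\Lambda^0\bar U=\Lambda^0U$. Testing the equation for $\bar G$ with radial functions shows that its radial derivative is the spherical mean of the radial component of $\FF'$. Hence $|\nabla\bar G|\le C|y'|$ and $|\bar G|\le C|y'|^2$.

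The function $V=\bar U-\bar G(y')$ vanishes on $\{y_n=0\}$, and $\Delta V$ is the divergence of a field bounded by $C|y|$. The latter property persists in $B_r$ after odd reflection in $y_n$. Since $V$ is even in $y'$, the reflected function satisfies $V(-y)=-V(y)$. Lemma \ref{lem:odd} gives $\bar U=b\cdot y+O(|y|^2)$.

Finally, $\Lambda^0$ annihilates $y_1,\dots,y_{n-1}$ by symmetry, and it annihilates $y_n$ by the first identity in \eqref{eq:half}. Since $|\Lambda^0v|\le C\sup_{B_{5\delta}^+}|v|$, we conclude that $|\Lambda^0U|\le C\delta^2$. \qed

\section{Proof of Theorem \ref{thm:second}(ii)}\label{app:converse}

All limits are along the given sequence, and constants may depend on $u$ and on the assumed error bound. Let $E\in L^\infty(\Omega)$ be a weak-$*$ limit point of $\delta^{-2}(u-u_\delta)$. For $\psi\in C_c^\infty(\Omega)$ and small $\delta$, identity \eqref{eq:mean} gives
\[
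\int_\Omega\frac{u-u_\delta}{\delta^2}\,A_\delta\psi=\int_\Omega f\,\frac{(K_\delta-\bar R_\delta)*\psi}{\delta^2}.
\]
By Taylor expansion, the limit is $\int E\Delta\psi=\beta\int f\Delta\psi$, where $\beta=\frac12\int(\bar R_1-K_1)z_1^2$. By \eqref{eq:mean} and \eqref{eq:grad},
\[
\int K_1z_1^2=\frac1{12}\int R_1z_1^4=\frac12\int\bar R_1z_1^2 ,
\]
so $\beta>0$. Therefore $f-E/\beta$ is harmonic. If the error is $o(\delta^2)$, then $E=0$.

By continuity, \eqref{eq:second} also holds at $x\in\Gamma$, where $\mu=\delta^2$. Its first term is $O(1/\delta)$ because $u$ is Lipschitz. Its right side is also $O(1/\delta)$: test $f=-\dv\nabla u$ with $\min\{1,d/t\}\bar R_\delta(x,\cdot)$, whose gradient has $L^1(\Omega)$ norm at most $C/\delta$, and let $t\to0$. Since $u_\delta=g+O(\delta^2)$ on $\Gamma$, it follows that
\[
D_\delta g(x):=\frac1\delta\int_\Gamma\bRd(g(y)-g(x))\dd S_y
\]
is bounded uniformly in $x$ and $\delta$.

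The operator $D_\delta$ is symmetric. In graph coordinates over the tangent plane at $x$, the measure $\bRd\dd S_y$ equals $(\bar R_\delta((y',0))+O(\delta^{2-n}))\dd y'$. So for $\psi\in C^2(\Gamma)$, Taylor expansion gives $D_\delta\psi\to\frac12s_2(0)\Delta_\Gamma\psi$ uniformly. Hence $|\int_\Gamma g\Delta_\Gamma\psi|\le C\norm\psi_{L^1(\Gamma)}$, which means that $\Delta_\Gamma g\in L^\infty(\Gamma)$. \qed

\end{document}
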